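\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Semistable sheaves on intersections of two quadrics]{Moduli spaces of semistable sheaves on intersections of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

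\begin{abstract}
Let $X$ be a smooth intersection of two quadrics of any dimension $n\geq 3$, and let $C$ be the associated hyperelliptic or orbifold curve. We determine the exact set of slopes for which, in every rank, the Fourier--Mukai functor $\cD^b(C)\to\cD^b(X)$ identifies the moduli space of semistable bundles on $C$ with an entire Gieseker moduli space on $X$. The proof rests on a strong Bogomolov--Gieseker inequality on $X$. On the threefold $V_4$ we also study semistable sheaves of rank $r$ with $c_1=0$, $c_2=r$ and $c_3=0$. The functor identifies their moduli space with that of rank $r$, degree $0$ bundles on $C$ if and only if $r\leq 3$, and for $r=4$ the former is the blow-up of the latter at one point. The case $r=2$ is a theorem of Qin.
\end{abstract}

\maketitle

\section{Introduction}

Instanton bundles on Fano threefolds were introduced by Faenzi \cite{Fa} and Kuznetsov \cite{Ku2}. On a smooth intersection $V_4$ of two quadrics in $\pP^5$, both authors describe them by vector bundles on a curve $C$ of genus $2$. For the minimal charge, this description extends to the Gieseker compactification.

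\begin{thm}[Qin \cite{Q}]\label{qin}
The moduli space of semistable sheaves of rank $2$ on $V_4$ with $c_1=0$, $c_2=2$ and $c_3=0$ is isomorphic to the moduli space of semistable bundles of rank $2$ and degree $0$ on $C$.
\end{thm}

The functor behind this isomorphism exists in every dimension. Let $X\subset\pP^{n+2}$ be a smooth intersection of two quadrics, with $n\geq3$. If $n=2g-1$, let $C$ be the genus $g$ double cover of the pencil of quadrics, branched at the singular members. If $n$ is even, let $C$ be the pencil itself, with an orbifold point of order $2$ at each singular member. By Bondal--Orlov \cite{BO} and Kuznetsov \cite{Ku1}, there are a semi-orthogonal decomposition and a Fourier--Mukai equivalence
\begin{align*}
\cD^b(X)=\langle\cB_X,\cO_X,\ldots,\cO_X(n-2)\rangle,\qquad \Phi\colon\cD^b(C)\xrightarrow{\ \sim\ }\cB_X .
\end{align*}
The kernel of $\Phi$ is a family $\cS$ of spinor bundles. In this paper we ask how far Theorem \ref{qin} extends to other ranks, degrees and dimensions. The answers are Theorems \ref{main} and \ref{inst}.

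We begin by recognizing semistable sheaves of $\cB_X$ from their Hilbert polynomials. Normalize slopes by $\mu(\cO_X(1))=1$ and put
\begin{align*}
w_n=\frac{n-2}{2n-2},\qquad I_n=(-1+w_n,\,-w_n].
\end{align*}
Let $\rho_E(t)$ be the remainder of $P_E(t)=\chi(E(t))$ on division by $t(t+1)\cdots(t+n-2)$. It vanishes when $E\in\cB_X$.

\begin{thm}\label{max}
Let $E$ be a torsion free sheaf on $X$ whose Harder--Narasimhan factors for $\mu$-stability all have slopes in $I_n$. Then $\rho_E(t)\leq0$ for $t\gg0$. If $\rho_E=0$, then these factors are reflexive and lie in $\cB_X$; in particular $E\in\cB_X$.
\end{thm}

The main ingredient is a Bogomolov--Gieseker type inequality valid in all ranks and dimensions (Theorem \ref{BG}). It is sharp at every rational slope in $I_n$.

We then compare stability on $C$ and on $X$. In Section 2.3 we attach to a vector bundle $F$ on $C$ a normalized slope $\nu(F)$, which is an increasing affine function of the usual slope. For $n=2g-1$ and $x\in X$ it is
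\begin{align*}
\nu(F)=2\,\frac{\deg(F\otimes\cS_x)}{\mathrm{rk}(F\otimes\cS_x)}-(2g-2).
\end{align*}
Put $\epsilon=0$ if $\nu(F)>0$ and $\epsilon=1$ if $\nu(F)<0$.

\begin{thm}\label{rel}
Let $F$ be a vector bundle on $C$ with $\nu(F)\leq 1-n$ or $\nu(F)>n-1$. Then $F$ is semistable (stable) if and only if $\Phi(F)[\epsilon]$ is a semistable (stable) torsion free sheaf.
\end{thm}

Together these give our main result. Let $\bM_C(r,d)$ be the moduli space of semistable bundles of rank $r$ and degree $d$ on $C$. Let $\bM_X(P)$ be the moduli space of all semistable sheaves on $X$ with Hilbert polynomial $P$.

\begin{thm}\label{main}
Let $X$ be a smooth intersection of two quadrics of dimension $n\geq3$.
\begin{enumerate}
\item Let $F$ be a bundle of rank $r$ and degree $d$ on $C$ with $\nu(F)\leq1-n$ or $\nu(F)>n-1$, and let $P$ be the Hilbert polynomial of $\Phi(F)[\epsilon]$. Then $\Phi[\epsilon]$ induces an isomorphism of schemes
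\begin{align*}
\bM_C(r,d)\xrightarrow{\ \sim\ }\bM_X(P),
\end{align*}
and an isomorphism of the corresponding moduli stacks.
\item This range is optimal: for every rational number $\nu_0\in(1-n,n-1]$ there is a semistable bundle $F$ with $\nu(F)=\nu_0$ such that no shift of $\Phi(F)$ is a sheaf.
\end{enumerate}
\end{thm}

For $n=2g-1$, it follows that the spaces $\bM_X(P)$ in (1) are irreducible and normal of dimension $r^2(g-1)+1$, and smooth if $r$ and $d$ are coprime. Twisting by a line bundle moves any slope into the range of (1). So every $\bM_C(r,d)$ is a full Gieseker moduli space on $X$.

On $V_4$, with the conventions of \cite{Ku2,Q}, the range is $d/r\leq-1/2$ or $d/r>3/2$. Minimal instantons have $d=0$ and fall outside it, so Theorem \ref{qin} cannot hold in all ranks. Our last result says exactly when it holds, and how it first fails. Let $\bM_r$ be the moduli space of semistable sheaves of rank $r$ on $V_4$ with $c_1=0$, $c_2=r$ and $c_3=0$.

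\begin{thm}\label{inst}
The functor $\Phi[1]$ induces an isomorphism $\bM_C(r,0)\simeq\bM_r$ if and only if $r\leq3$. The space $\bM_4$ is the blow-up of $\bM_C(4,0)$ at the point given by the stable bundle $\cR=\Phi^*(\cO_{V_4}(-1))$.
\end{thm}

Here $\Phi^*$ is the left adjoint of $\Phi$. We do not describe $\bM_r$ for $r\geq5$. Apart from Theorem \ref{inst}, we also do not decide for which individual pairs $(r,d)$ with $\nu\in(1-n,n-1]$ an isomorphism survives.

We now discuss earlier work. The model for Theorem \ref{qin} is Druel's theorem on cubic threefolds \cite{D}. Cho, Kim and Lee \cite{CKL} realized stable Ulrich bundles of any rank on $V_4$ as an open subset of a moduli space on $C$. After work of Eisenbud and Schreyer \cite{ES}, Jung, Lee and Moon \cite{JLM} obtained such open embeddings in all dimensions. Comaschi and Faenzi \cite{CF} relate instantons of higher rank on $V_4$ to bundles on $C$. These papers treat sheaves with prescribed cohomology vanishing, whereas we prescribe only the Hilbert polynomial. Since $V_4$ is itself a moduli space of bundles on $C$, the sheaves $\Phi(F)$ on it are generalized Picard sheaves. The stability and deformations of such sheaves are studied for large slopes by Biswas, Brambila-Paz and Newstead \cite{BBN1,BBN2}. The bundle $\cR$ is a counterpart of the Raynaud bundle in \cite[Lemma 5.9]{Ku2}. Feyzbakhsh, Liu and Zhang \cite{FLZ} study the analogous objects on quartic double solids and cubic threefolds, by means of the bundle we call $Q$ in Section 6.

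Li \cite{Li1} strengthened Bogomolov's inequality on Fano threefolds of Picard number one. The idea of lifting such an inequality from a hypersurface section through a minimal counterexample is due to Li \cite{Li2}, who used Feyzbakhsh's restriction lemma \cite{Fe}; see also Koseki \cite{Ko}. We implement it with elementary modifications, as in Langer \cite{La}. The functor $M\mapsto M_1$ below corresponds, up to shift, to Kuznetsov's rotation functor \cite{Ku3}.

The paper is organized as follows. Section 2 collects preliminaries. Section 3 proves the Bogomolov--Gieseker inequality and Theorem \ref{max}. Section 4 proves Theorem \ref{rel}, and Section 5 proves Theorem \ref{main}. Section 6 treats minimal instantons on $V_4$.

\subsection*{Notation and conventions}
\begin{itemize}
\item The base field is $\C$. Polynomials are compared by their values for $t\gg0$.
\item On $X$, (semi)stable means Gieseker (semi)stable. A $\mu$-semistable sheaf is nonzero and torsion free.
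\item HN filtrations on $X$ are Harder--Narasimhan filtrations for $\mu$-stability. For any sheaf $G$, $\mu_{\min}(G)$ is the smallest HN slope of $G$ modulo torsion, and is $+\infty$ if $G$ is torsion.
\item When $C$ is an orbifold, degrees lie in $\frac12\Z$, and $\bM_C(r,d)$ includes all types of isotropy representations.
\item $\cH^i$ denotes a cohomology sheaf of a complex.
\end{itemize}

\section{Preliminaries}

\subsection{Stability of sheaves}
Here we allow $n\geq2$. Let $h$ be the hyperplane class, so that $h^n=4$ and $\omega_X=\cO_X(1-n)$. For $E\in\cD^b(X)$, let $r(E)$ be the rank and put
\begin{align*}
c(E)=\tfrac14c_1(E)h^{n-1},\qquad e(E)=\tfrac14\ch_2(E)h^{n-2}.
\end{align*}
If $r(E)\neq0$, put
\begin{align*}
\mu=\frac cr,\qquad y=\frac er,\qquad p(E)=(\mu,y),\qquad \Delta=\mu^2-2y,\qquad \delta=-\frac\mu2-y .
\end{align*}
Then $p(E(k))=(\mu+k,\,y+k\mu+k^2/2)$. The point $p(E)$ of a torsion free sheaf is the rank-weighted mean of the points of its HN factors. Bogomolov's inequality \cite[Theorem 7.3.1]{HL} and the Hodge index theorem give $\Delta(E)\geq0$ for $\mu$-semistable $E$.

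The category $\cB_X$ consists of the objects $E$ with $H^*(E(-j))=0$ for $0\leq j\leq n-2$. Comparing the two leading coefficients by Riemann--Roch gives
\begin{equation}\label{hilb}
P_E(t)=4r(E)\binom{t+n-1}{n}+4c(E)\binom{t+n-2}{n-1}+\rho_E(t).
\end{equation}
Thus $\rho$ is additive. If $Y$ is a smooth hyperplane section and $n\geq 3$, then $\rho_{E|_Y}(t)=\rho_E(t)-\rho_E(t-1)$, the restriction being derived. Riemann--Roch on a smooth linear surface section $S$ shows that the coefficient of $t^{n-2}/(n-2)!$ in $\rho_E$ is
\begin{equation}\label{surf}
\chi(E|_S)=r(E)\bigl(1-4\delta(E)\bigr).
\end{equation}

\subsection{Clifford algebras and derived categories}
Write $X\subset\pP(V)$, and let $q\colon V\to H^0(\cO_{\pP^1}(1))$ be the quadratic map defining the pencil. The graded Clifford algebra of $q$, with relations $v\cdot v=q(v)$, gives vector bundles
\begin{align*}
\cA_k\simeq\bigoplus_{i\equiv k\ (2)}\Lambda^iV\otimes\cO_{\pP^1}\bigl(\tfrac{k-i}2\bigr)\qquad(k\in\Z).
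\end{align*}
Here $\cA_0$ is a sheaf of algebras, and the $\cA_k$ are invertible bimodules with $\cA_k\otimes_{\cA_0}\cA_l=\cA_{k+l}$ and $\cA_{k+2}=\cA_k\otimes\cO_{\pP^1}(1)$; see \cite[Section 3]{Ku1}. A \emph{module} will mean a coherent right $\cA_0$-module. For a module $M$, put $M_k=M\otimes_{\cA_0}\cA_k$.

Right multiplication by the tautological vector defines a complex
\begin{align*}
\cdots\to M_{-1}\boxtimes\cO_X(-1)\to M\boxtimes\cO_X\to M_1\boxtimes\cO_X(1)\to\cdots
\end{align*}
on $\pP^1\times X$. No quadric of the pencil is singular at a point $[v]\in X$. So locally there is $w\in V$ with $vw+wv$ invertible, and the complex is locally contractible. Let $\cK_M$ be the kernel of $M\boxtimes\cO_X\to M_1\boxtimes\cO_X(1)$. It is locally a direct summand of $M\boxtimes\cO_X$, it is exact in $M$, and $\cK_M=M\otimes_{\cA_0}\cK_{\cA_0}$. Define
\begin{align*}
\Phi(M)=R\pr_{X*}\cK_M .
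\end{align*}
This complex has cohomology sheaves only in degrees $0$ and $1$. If $M$ is torsion, it is a vector bundle in degree $0$.

\begin{thm}[{\cite{BO}, \cite[Section 3, Theorem 5.5, Corollary 5.7]{Ku1}}]\label{kuz}
Let $\pi\colon C\to\pP^1$ be the natural map. There is a vector bundle $W$ of rank $2^{\lfloor n/2\rfloor+1}$ on $C$ such that $F\mapsto\pi_*(F\otimes W)$ is an equivalence from $\mathrm{Coh}(C)$ to the category of modules. The functor $\Phi$ is an equivalence from the bounded derived category of modules onto $\cB_X$.
\end{thm}

The kernel in \cite{Ku1} is a cokernel of Clifford multiplication, which agrees with ours up to twists by $\cA_k$ and $\cO_X(j)$. Our choice of twist can be checked on a simple module $M$. In that case $\Phi(M)(1)$ is the restriction to $X$ of an Ulrich sheaf on a quadric of the pencil, so $\Phi(M)\in\cB_X$.

From now on we identify sheaves on $C$ with modules. Then $\Phi$ is the Fourier--Mukai functor of a vector bundle $\cS$ on $C\times X$. Every object of $\cD^b(C)$ is a direct sum of shifts of torsion modules and torsion free modules. The exact sequence $0\to\cK_M\to M\boxtimes\cO_X\to\cK_{M_1}\otimes\cO_X(1)\to0$ gives an exact triangle
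\begin{equation}\label{rot}
\Phi(M)\to R\Gamma(\pP^1,M)\otimes\cO_X\to\Phi(M_1)(1).
\end{equation}

\subsection{Slopes on $C$}
For a sheaf $M$ on $\pP^1$, let $m(M)$ be its rank and $\chi(M)$ its Euler characteristic. If $m(M)>0$, put
\begin{align*}
\nu(M)=\frac{4\chi(M)}{m(M)}-1 .
\end{align*}
For $M=\pi_*(F\otimes W)$, the number $\chi(M)-\mathrm{rk}(W)\deg F$ is a constant multiple of $\mathrm{rk}(F)$. In the orbifold case this holds because the two simple modules over a singular quadric have the same dimension. Thus $\nu$ is an increasing affine function of the slope of $F$, and it defines the usual stability on $C$.

\begin{lem}\label{num}
For every module $M$ we have
\begin{align*}
r(\Phi(M))=\frac{\chi(M)}2-\frac{m(M)}8,\qquad c(\Phi(M))+\frac{r(\Phi(M))}2=-\frac{m(M)}{16}.
\end{align*}
If $M\neq0$ is torsion free, then $\cK_M$ has rank $m(M)/2$, and
\begin{align*}
\nu(M_1)=\nu(M)+2,\qquad r(\Phi(M))=\frac{m(M)\nu(M)}8,\qquad \mu(\Phi(M))=-\frac12-\frac1{2\nu(M)},
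\end{align*}
the last formula for $\nu(M)\neq0$. In particular, $\mu(\Phi(M))\in I_n$ if and only if $\nu(M)\leq1-n$ or $\nu(M)>n-1$.
\end{lem}

\begin{proof}
Let $r_i$ and $\kappa_i$ be the values of $r$ and $c+r/2$ on $\Phi(M_i)$. By \eqref{hilb}, $\chi(E(1))=4r(E)+4c(E)$ for $E\in\cB_X$. Taking $r$, $c$ and $\chi$ in \eqref{rot} gives
\begin{align*}
r_0+r_1=\chi(M),\qquad \kappa_0+\kappa_1=\tfrac12(r_0-r_1),\qquad 2r_1+4\kappa_1=\chi(M).
\end{align*}
Hence $\kappa_i=\kappa$ is independent of $i$, $r_i-r_{i+1}=4\kappa$, and $r_0=\chi(M)/2+2\kappa$.

If $M$ is torsion, then $M_2\simeq M$, so $\kappa=0$. If $M$ is torsion free, then $M_2$ is an extension by $M$ of a torsion module with $\chi=m(M)$. So $r_2-r_0=m(M)/2$ and $\kappa=-m(M)/16$. The restriction of $\cK_M$ to $\{t\}\times X$ is $\Phi(M|_t)$, which gives its rank. The other statements follow.
\end{proof}

For $n=2g-1$ we have $m=2^{g+1}\mathrm{rk}(F)$, $\mathrm{rk}(\cS)=2^{g-1}$ and $r(\Phi(F))=\chi(F\otimes\cS_x)$. This gives the formula for $\nu$ in the introduction.

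\begin{lem}\label{van}
The module $\cA_0$ is semistable with $\nu(\cA_0)=-n$. If $M$ is a semistable torsion free module, then $H^0(\pP^1,M)=0$ for $\nu(M)<-n$, and $H^1(\pP^1,M)=0$ for $\nu(M)>n-2$.
\end{lem}

\begin{proof}
The bundle $\bigoplus_j\Lambda^{2j}V\otimes\cO_{\pP^1}(-j)$ has slope $-(n+3)/4$, so $\nu(\cA_0)=-n$. Choose a basis $v_1,\ldots,v_{n+3}$ diagonalizing the pencil. The group of sign changes acts on $\cA_0$ by algebra automorphisms, so it preserves the maximal destabilizing submodule. The square-free monomials in the $v_i$ have distinct characters. Hence at the generic point this submodule contains a monomial, which is invertible. So $\cA_0$ is semistable as a right module, and likewise as a left module.

The vanishings follow from $H^0(M)=\Hom_{\cA_0}(\cA_0,M)$ and $H^1(M)^*=\Hom_{\cA_0}(M,\cA_0^\vee\otimes\omega_{\pP^1})$, since $\nu(\cA_0^\vee\otimes\omega_{\pP^1})=n-2$.
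\end{proof}

\section{Semistable sheaves with maximal Hilbert polynomial}

For $n\geq3$ and $-1\leq t\leq0$, put
\begin{align*}
f_n(t)=-\frac t2-\frac14\min\Bigl\{1,\ \frac{-t}{w_n},\ \frac{1+t}{w_n}\Bigr\}.
\end{align*}
Put $f_2(t)=-t/2-1/4$ for $-1<t<0$, and $f_2(-1)=1/2$, $f_2(0)=0$. Extend these functions to the real line by $f_n(t+1)=f_n(t)+t+1/2$. The condition $y\leq f_n(\mu)$ is then invariant under twisting by $\cO_X(1)$.

For $k\in\Z$ we have $f_n(k)=k^2/2$, and $f_n$ is convex on $[k,k+1]$. For $n\geq3$ it has corners at $k+w_n$ and $k+1-w_n$, we have $f_{n-1}\leq f_n$, and
\begin{equation}\label{rec}
4w_n(1-w_{n-1})=1 .
\end{equation}

\begin{lem}\label{res}
Let $n\geq3$, and let $E$ be reflexive and $\mu$-semistable with $-1<\mu=\mu(E)<0$. Let $T$ be the function on $[\mu-1,\mu]$ whose graph is the broken line through $p(E(-1))$, $p(\cO_X(-1))$ and $p(E)$. Suppose that $y(G)\leq T(\mu(G))$ for all $\mu$-semistable $G$ with $r(G)\leq r(E)$ and $\mu(G)\in[\mu-1,\mu]$. Put
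\begin{align*}
a=-1+\frac{\delta(E)}{-\mu},\qquad b=-\frac{\delta(E)}{1+\mu}.
\end{align*}
Then for every smooth hyperplane section $Y$, the sheaf $E|_Y$ is torsion free, with HN slopes in $[\min(b,\mu),\max(a,\mu)]$.
\end{lem}

\begin{proof}
The restriction is torsion free because $E$ is reflexive. The two segments of $T$ have slopes $a-\frac12$ and $b-\frac12$, and the chord joining its endpoints has slope $\mu-\frac12$. So the least concave function $\widehat T\geq T$ has initial slope $\max(a,\mu)-\frac12$ and final slope $\min(b,\mu)-\frac12$.

Let $0\to A\to E|_Y\to B\to0$ be exact, with $A$ and $B$ of positive rank on $Y$. Let $i\colon Y\to X$ be the inclusion and put $G=\ker(E\to i_*B)$. Since $E(-1)\subset G\subset E$, the HN slopes of $G$ lie in $[\mu-1,\mu]$. Its HN factors lie on or below the graph of $T$. Therefore $p(G)$ lies on or below the graph of $\widehat T$.

We have $G/E(-1)=i_*A$, with $c(i_*A)=r(A)$ and $e(i_*A)=c(A)-r(A)/2$. So the segment from $p(E(-1))$ to $p(G)$ has slope $\mu(A)-\frac12$. Similarly, the segment from $p(G)$ to $p(E)$ has slope $\mu(B)-\frac12$. Hence $\mu(A)\leq\max(a,\mu)$ and $\mu(B)\geq\min(b,\mu)$.
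\end{proof}

\begin{thm}\label{BG}
Let $X$ be a smooth intersection of two quadrics of dimension $n\geq2$. Every $\mu$-semistable sheaf $E$ on $X$ satisfies $y(E)\leq f_n(\mu(E))$.
\end{thm}

\begin{proof}
For integral slopes this is Bogomolov's inequality. If $n=2$ and $-1<\mu(E)<0$, then $H^0(E)=H^2(E)=0$ by semistability. So $\chi(E)\leq0$, and \eqref{surf} gives the claim.

Let $n\geq3$ and assume the result in dimension $n-1$. Suppose there is a counterexample $E$. Choose it with minimal rank, and then with minimal $\Delta$. This is possible because in a fixed rank $\Delta$ takes values in a discrete subgroup of $\mathbb{R}$ and is nonnegative. Passing to the double dual does not increase $\Delta$, so we may assume that $E$ is reflexive. After twisting, $-1<\mu=\mu(E)<0$.

We check the hypothesis of Lemma \ref{res}. By convexity on $[\mu-1,-1]$ and on $[-1,\mu]$, we have $f_n\leq T$. The function $t^2-2T(t)$ is convex on each of these intervals, with endpoint values $\Delta(E)$ and $0$, so it is at most $\Delta(E)$. Thus a $\mu$-semistable $G$ with $y(G)>T(\mu(G))$ is a counterexample with $\Delta(G)<\Delta(E)$. By minimality, $r(G)>r(E)$. So the lemma applies.

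Let $Y$ be a smooth hyperplane section. Note that $\mu=(-\mu)a+(1+\mu)b$. If $a\leq\mu$, then $b\geq\mu$ and $E|_Y$ is $\mu$-semistable. This gives $y(E)\leq f_{n-1}(\mu)\leq f_n(\mu)$, a contradiction.

Otherwise $b<\mu<a$. Since $E$ is a counterexample, \eqref{rec} gives
\begin{align*}
a<-1+\frac1{4w_n}=-w_{n-1},\qquad b>-\frac1{4w_n}=-1+w_{n-1}.
\end{align*}
So all HN slopes of $E|_Y$ lie in $(-1+w_{n-1},-w_{n-1})$. By induction, every HN factor has $\delta\geq1/4$. Hence $\delta(E)\geq1/4$, again a contradiction.
\end{proof}

The next lemma controls the third Chern character on the threefold.

\begin{lem}\label{split}
Let $n=3$ and $k\in\Z$. Let $E$ be $\mu$-semistable with $\mu(E)>-k$, and suppose that every subsheaf of $E$ of slope $\mu(E)$ has $y\leq y(E)$. Let
\begin{align*}
0\to\cO_X(-k)\to G\to E\to0
\end{align*}
be a non-split extension. Then some HN factor of $G$ has slope in $(-k,\mu(E))$ and lies on or above the segment joining $p(\cO_X(-k))$ to $p(E)$.
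\end{lem}

\begin{proof}
The HN slopes of $G$ lie in $[-k,\mu(E)]$, and $p(G)$ is an interior point of the segment. A factor of slope $-k$ lies on or below the segment by Bogomolov's inequality. A factor $G_1$ of slope $\mu(E)$ is a subsheaf of $G$. It injects into $E$, since otherwise its image would have slope greater than $\mu(E)$. So it also lies on or below the segment.

Suppose the conclusion fails. Then $G$ has exactly two HN factors, and their points are the ends of the segment. Comparing the values of $c+kr$ gives $r(G_1)=r(E)$. So $G_1\subset E$ have the same $r$, $c$ and $e$, and $E/G_1$ has finite length. The extension splits over $G_1$, and $\Ext^1(E/G_1,\cO_X(-k))=0$. Therefore it splits, a contradiction.
\end{proof}

\begin{lem}\label{lift}
Let $n\geq4$ and let $E$ be a torsion free sheaf. If $E|_Y\in\cB_Y$ for every smooth hyperplane section $Y$, then $E\in\cB_X$.
\end{lem}

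\begin{proof}
Fix $i$ and put $N_j=H^i(E(-j))$. Every linear form $\ell\in V^*$ defining a smooth hyperplane section gives isomorphisms $N_{n-2}\to\cdots\to N_1\to N_0$. So it suffices to show $N_2=0$.

Fix one such form $\ell_0$. For any $\ell\in V^*$, put $T_\ell=\ell_0^{-1}\ell\in\mathrm{End}(N_2)$. These operators commute, because $\ell_0^2T_\ell T_{\ell'}=\ell\ell'$ as maps $N_2\to N_0$. If $N_2\neq0$, they have a common eigenvector. The forms annihilating it make up a hyperplane in $V^*$, so they are the forms vanishing at some point of $\pP(V)$. By Bertini's theorem, a general hyperplane through a given point cuts $X$ smoothly, whether or not that point lies on $X$. Its equation acts injectively on $N_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{max}]
We use induction on $n\geq3$. By additivity we may assume that $E$ is $\mu$-semistable, of slope $\mu\in I_n$. The difference $\rho_{E^{\vee\vee}}-\rho_E$ is the Hilbert polynomial of $E^{\vee\vee}/E$. It therefore suffices to prove that if $E$ is reflexive and $\rho_E\geq0$, then $E\in\cB_X$. By \eqref{surf} and Theorem \ref{BG}, such a sheaf has $\delta(E)=1/4$, that is, $y(E)=f_n(\mu)$.

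Suppose $n=3$, so that $-3/4<\mu\leq-1/4$. Then $\rho_E$ is constant, and $\chi(E)=\chi(E(-1))\geq0$. For $k=1,2$, the graph of $f_3$ over $(-k,\mu)$ lies strictly below the segment joining $p(\cO_X(-k))$ to $p(E)$. For $k=1$ this follows from convexity and the corner at $-3/4$. For $k=2$, by convexity we only need $p(\cO_X(-1))$ to lie strictly below the segment. This holds because the slope from $p(\cO_X(-2))$ to $p(\cO_X(-1))$ is $-\frac32$, while the slope from $p(\cO_X(-1))$ to $p(E)$ is $-\frac12-\frac1{4(1+\mu)}>-\frac32$.

Theorem \ref{BG} and Lemma \ref{split} now give $\Ext^1(E,\cO_X(-k))=0$ for $k=1,2$. By Serre duality, $H^2(E(-1))=H^2(E)=0$. The groups $H^0$ and $H^3$ of $E$ and $E(-1)$ vanish by semistability. As the Euler characteristics are nonnegative, $H^1$ vanishes too. So $E\in\cB_X$.

Suppose $n\geq4$. By convexity $f_n\leq T$, so Theorem \ref{BG} shows that Lemma \ref{res} applies. From $\delta(E)=1/4$, $\mu\in I_n$ and \eqref{rec} we get $a\leq-w_{n-1}$ and $b>-1+w_{n-1}$. Also $I_n\subset I_{n-1}$. Hence for every smooth hyperplane section $Y$, the HN slopes of $E|_Y$ lie in $I_{n-1}$. Since $\rho_E\geq0$, we have $\rho_{E|_Y}(t)=\rho_E(t)-\rho_E(t-1)\geq0$. By induction $E|_Y\in\cB_Y$, and Lemma \ref{lift} finishes the proof.
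\end{proof}

\section{Relation to semistable bundles on $C$}

We first prove that $\Phi$ preserves semistability for very large $|\nu|$. We then use the triangle \eqref{rot} to reach the ends of the range.

\begin{lem}\label{shape}
Let $E\in\cB_X$ be a $\mu$-semistable sheaf.
\begin{enumerate}
\item If $\mu(E)<-1/2$, then $E=\Phi(M)$ for a torsion free module $M$.
\item If $\mu(E)=-1/2$, then $E=\Phi(M)$ for a torsion module $M$.
\item If $\mu(E)>-1/2$, then $E=\Phi(M)[1]$ for a torsion free module $M$.
\end{enumerate}
\end{lem}

\begin{proof}
The sheaf $E$ is a direct sum of objects $\Phi(N)[j]$, with $N\neq0$ either torsion or torsion free. Each summand is a $\mu$-semistable sheaf of slope $\mu(E)$. Thus $j\in\{0,1\}$, and $j=0$ if $N$ is torsion. By Lemma \ref{num}, the sign of $\mu(E)+1/2$ is that of $(-1)^{j+1}m(N)$.
\end{proof}

\begin{lem}\label{large}
Let $M\neq0$ be a torsion free module. Put $E_k=\Phi(M_{2k})$ for $k>0$ and $E_k=\Phi(M_{2k})[1]$ for $k<0$. For $|k|\gg0$, the object $E_k$ is a vector bundle with HN slopes in $I_n$. If moreover $M$ is semistable, then $E_k$ is $\mu$-semistable.
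\end{lem}

\begin{proof}
Since $\cK_{M_{2k}}=\cK_M\otimes\cO_{\pP^1}(k)$, Serre vanishing and duality show that $E_k$ is a vector bundle for $|k|\gg0$. By Lemma \ref{num}, $\mu(E_k)\to-1/2$. Let $Z=X\cap\pP(V')$ be a smooth linear section with $\dim V'=4$. It is an elliptic quartic, and we normalize slopes on it by $\mu(\cO_Z(1))=1$.

We claim that $\Phi(N)|_Z$ is semistable of slope $-1/2$ for every torsion module $N\neq0$. This bundle is obtained by the construction of Section 2.2 for $Z$, viewing $N$ as a module over the even Clifford algebra of $q|_{V'}$. By exactness we may assume that $N$ is simple over that algebra. All quadrics containing $Z$ have rank $3$ or $4$, so $N$ and $N_1$ have dimension $2$. The associated bundles $K_0,K_1$ on $Z$ are subbundles of $\cO_Z^{\oplus2}$, and they fit into
\begin{align*}
0\to K_0\to\cO_Z^{\oplus2}\to K_1(1)\to0.
\end{align*}
They have no sections, because a non-isotropic vector of $V'$ acts injectively. So both are line bundles. Their duals are nontrivial and globally generated, hence of degree at least $2$, and these degrees add up to $4$. Thus $\deg K_0=-2$, which proves the claim.

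Choose semistable bundles $U_\pm$ on $Z$ with $w_n<\mu(U_-)<1/2<\mu(U_+)<1-w_n$. By the claim, $U_\pm\otimes\Phi(M|_t)|_Z$ has cohomology in a single degree, independent of $t\in\pP^1$. Hence the derived direct image of $\cK_M|_{\pP^1\times Z}\otimes U_\pm$ on $\pP^1$ is a shifted vector bundle. Twisting it by $\cO_{\pP^1}(k)$, we see that $U_\pm\otimes E_k|_Z$ has cohomology in a single degree for $|k|\gg0$. The signs of the degrees then give
\begin{align*}
H^0(U_-\otimes E_k|_Z)=0,\qquad H^1(U_+\otimes E_k|_Z)=0 .
\end{align*}
By Riemann--Roch, the HN slopes of $E_k|_Z$ lie in $[-\mu(U_+),-\mu(U_-)]\subset I_n$. By semicontinuity the same holds on a general linear curve section, and hence for $E_k$.

Now let $M$ be semistable, so that $M_{2k}$ is semistable. Let $G_1,\ldots,G_s$ be the HN factors of $E_k$, in order of decreasing slope. They lie in $\cB_X$ by Theorem \ref{max}. If $k>0$, then $\Hom(G_1,\Phi(M_{2k}))\neq0$, and Lemma \ref{shape} forces $\mu(G_1)<-1/2$. If $k<0$, then $\Hom(\Phi(M_{2k})[1],G_s)\neq0$, which forces $\mu(G_s)>-1/2$. In both cases all the $G_i$ come from torsion free modules with the same shift as $E_k$. So the HN filtration comes from a filtration of $M_{2k}$ by submodules. By Lemma \ref{num}, $\mu$ is an increasing function of $\nu$ on each of the half-lines $\nu>0$ and $\nu<0$. Hence $s=1$.
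\end{proof}

\begin{lem}\label{syz}
Let $E'\to\cO_X^{\oplus N}\to E(1)$ be an exact triangle, where $E,E'\in\cB_X$ have positive rank. Suppose that $\mu=\mu(E)$ lies in $I_n$ and $\mu'=\mu(E')$ lies in the interior of $I_n$. Then $E$ is a $\mu$-semistable sheaf if and only if $E'$ is.
\end{lem}

\begin{proof}
Put $\lambda=y(E')/\mu'$ and $\eta=e-\lambda c$. The additive function $\eta$ vanishes on $E'$ and $\cO_X$, hence on $E(1)$. By \eqref{surf}, the points $p(E')$ and $p(E(1))$ lie on the graph of $f_n$. So $f_n(t)-\lambda t$ vanishes at $\mu'$, $0$ and $\mu+1$. It is negative on $(\mu',0)$ and on $(0,\mu+1)$, by convexity and the corners at $\pm w_n$. Theorem \ref{BG} now gives:
\begin{itemize}
\item[(a)] $\eta(G)\leq0$ if $G$ is torsion free with HN slopes in $[\mu',\mu+1]$;
\item[(b)] $\eta(G)<0$ if $G$ is $\mu$-semistable with slope in $(\mu',0)\cup(0,\mu+1)$.
\end{itemize}

\emph{Suppose that $E'$ is a $\mu$-semistable sheaf.} It is reflexive by Theorem \ref{max}. Let $K$ and $G$ be the kernel and cokernel of $E'\to\cO_X^{\oplus N}$. They are the cohomology sheaves of $E(1)$ in degrees $-1$ and $0$. By Serre duality,
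\begin{align*}
\Hom(G,\cO_X)=\Hom(E(1),\cO_X)=H^n(E(2-n))^*=0.
\end{align*}
Let $B$ be the last HN factor of $G$ modulo torsion. It is globally generated. If $\mu(B)=0$, then $r(B)$ general sections would trivialize $B^{\vee\vee}$, contradicting $\Hom(G,\cO_X)=0$. So $\mu(B)>0$.

Assume $\mu(B)<\mu+1$. By (b), the sheaf $A=\ker(\cO_X^{\oplus N}\to B)$ has $\eta(A)>0$. But $\mu_{\max}(A)\leq0$. Also $A$ is an extension of $\ker(G\to B)$ by a quotient of $E'$, so $\mu_{\min}(A)\geq\mu'$. This contradicts (a). Hence $\mu_{\min}(G)\geq\mu+1$.

The function $c-(\mu+1)r$ takes the same value on $G$ and on $K$. It is nonnegative on $G$, and negative on $K\subset E'$ unless $K=0$. So $K=0$, the torsion of $G$ has codimension at least $2$, and $G$ modulo torsion is $\mu$-semistable. The preimage of this torsion in $\cO_X^{\oplus N}$ agrees with the reflexive sheaf $E'$ in codimension one, so it equals $E'$. Thus $E(1)=G$ is a $\mu$-semistable sheaf.

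\emph{Suppose that $E$ is a $\mu$-semistable sheaf.} Now let $K$ and $G$ be the kernel and cokernel of $\cO_X^{\oplus N}\to E(1)$. They are the cohomology sheaves of $E'$ in degrees $0$ and $1$, and $H^0(K)=H^0(E')=0$. Let $A$ be the first HN factor of $K$. The sheaf $B=\cO_X^{\oplus N}/A$ is an extension of a subsheaf of $E(1)$ by $K/A$. So $B$ is torsion free and $A$ is reflexive. If $\mu(A)=0$, a general projection $A\to\cO_X^{\oplus r(A)}$ would be an isomorphism, contradicting $H^0(K)=0$. So $\mu(A)<0$.

The sheaf $B$ is globally generated, and its HN slopes lie in $[0,\mu+1]$. By (a), $\eta(A)=-\eta(B)\geq0$. By (b), $\mu(A)\leq\mu'$.

The function $c-\mu'r$ takes the same value on $K$ and on $G$. It is nonpositive on $K$. On the quotient $G$ of $E(1)$ it is positive unless the support of $G$ has codimension at least $2$. Hence $G$ has such support, and $K$ is $\mu$-semistable of slope $\mu'$. Then $\rho_K=\rho_{E'}+P_G=P_G$. Theorem \ref{max} forces $G=0$, so $E'=K$.
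\end{proof}

\begin{proof}[Proof of Theorem \ref{rel}]
Let $M$ be the module corresponding to $F$, and put $E=\Phi(M)[\epsilon]$. Suppose that $M$ is semistable. Every $M_i$ is then semistable, since $N\mapsto N_1$ is an autoequivalence which adds $2$ to $\nu$.

If $\nu(M)\leq1-n$, then $\nu(M_i)\leq-1-n$ for $i<0$. By Lemma \ref{van}, the triangle \eqref{rot} becomes
\begin{align*}
\Phi(M_i)[1]\to H^1(M_i)\otimes\cO_X\to\Phi(M_{i+1})(1)[1]\qquad(i<0).
\end{align*}
If $\nu(M)>n-1$, it becomes
\begin{align*}
\Phi(M_i)\to H^0(M_i)\otimes\cO_X\to\Phi(M_{i+1})(1)\qquad(i\geq0).
\end{align*}
By Lemma \ref{num}, all these triangles satisfy the hypotheses of Lemma \ref{syz}. Starting from Lemma \ref{large} and applying Lemma \ref{syz} repeatedly, we find that $E$ is a $\mu$-semistable sheaf. A subsheaf $A\subset E$ of the same slope has $\rho_A\leq0=\rho_E$ by Theorem \ref{max}. By \eqref{hilb}, $E$ is semistable.

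Conversely, suppose that $E$ is semistable and $M$ is not. If $\nu(M)>n-1$, let $N\subset M$ be the maximal destabilizing submodule. By the first part, $\Phi(N)$ is semistable of slope greater than $\mu(E)$, and it has a nonzero map to $E$. If $\nu(M)\leq1-n$, let $N$ be the last Harder--Narasimhan quotient of $M$. Then $\Phi(N)[1]$ is semistable of slope less than $\mu(E)$, and it receives a nonzero map from $E$. Both cases are impossible.

Finally, let $M$ and $E$ be semistable. A short exact sequence of semistable modules with the same $\nu$ and middle term $M$ gives a short exact sequence of semistable sheaves with the same reduced Hilbert polynomial and middle term $E$. By Theorem \ref{max} and Lemma \ref{shape}, every such sequence of sheaves arises in this way. So $M$ is stable if and only if $E$ is.
\end{proof}

\section{Moduli spaces of semistable sheaves}

The functor $\Phi$ and its left adjoint $\Phi^*$ are Fourier--Mukai functors whose kernels are shifted vector bundles. So they act on families and commute with base change. A perfect complex whose derived fibres are sheaves is a flat family of sheaves \cite[Lemma 4.3]{Br}. The adjunction morphisms of a family are isomorphisms as soon as they are so on the fibres.

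\begin{proof}[Proof of Theorem \ref{main}(1)]
By Theorem \ref{rel}, $\Phi[\epsilon]$ sends semistable bundles of rank $r$ and degree $d$ to semistable sheaves. These have Hilbert polynomial $P$, by Lemma \ref{num} and \eqref{hilb}.

Let $E$ be any semistable sheaf with Hilbert polynomial $P$. Then $\mu(E)\in I_n$ and $\rho_E=0$, so $E\in\cB_X$ by Theorem \ref{max}. By Lemma \ref{shape}, $E=\Phi(F')[\epsilon]$ for a vector bundle $F'$. This bundle has rank $r$ and degree $d$ by Lemma \ref{num}, and it is semistable by Theorem \ref{rel}.

Thus $\Phi[\epsilon]$ and $\Phi^*[-\epsilon]$ are mutually inverse isomorphisms of the two moduli stacks. The moduli schemes corepresent these stacks, so they are isomorphic too.
\end{proof}

For optimality we need to vary the slope of a semistable bundle.

\begin{lem}\label{cover}
Let $G$ be a semistable bundle on $C$ and let $\nu_0$ be rational. If $\nu_0\leq\nu(G)$, there is a semistable $F$ with $\nu(F)=\nu_0$ and $\Hom(F,G)\neq0$. If $\nu_0\geq\nu(G)$, there is one with $\Hom(G,F)\neq0$.
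\end{lem}

\begin{proof}
The curve $C$ has a finite \'etale cover by a smooth projective curve of genus at least $2$. In the orbifold case, take the $(\Z/2)^{n+2}$-cover of $\pP^1$ branched at the $n+3$ points. Hence $C$ has Galois \'etale covers $u\colon C'\to C$ by curves, of degree divisible by any given integer.

For an effective divisor $D$ on $C'$, put $F_\pm=u_*(u^*G(\pm D))$. These bundles are semistable, because $u^*F_\pm$ is a direct sum of semistable bundles of equal slope. Their slopes differ from that of $G$ by $\pm\deg D/\deg u$, and $\deg D/\deg u$ can be any nonnegative rational number. The trace gives a nonzero map $F_-\to G$, and adjunction gives a nonzero map $G\to F_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Fix $x\in X$, and let a subscript $x$ denote restriction to $\pP^1\times\{x\}$. For a torsion free module $N$ we have $\chi((\cK_N)_x)=r(\Phi(N))$. So Lemma \ref{num} gives
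\begin{equation}\label{fibre}
\nu((\cK_N)_x)=\nu(N)-1 .
\end{equation}

Suppose $0<\nu_0\leq n-1$. The left module $L=(\cK_{\cA_0})_x$ has $\nu(L)=-n-1$, so the right module $L^\vee\otimes\omega_{\pP^1}$ has $\nu=n-1$. Apply Lemma \ref{cover} to its maximal destabilizing submodule. We get a semistable $M$ with $\nu(M)=\nu_0$ and
\begin{align*}
H^1((\cK_M)_x)^*=H^1(M\otimes_{\cA_0}L)^*=\Hom_{\cA_0}(M,L^\vee\otimes\omega_{\pP^1})\neq0 .
\end{align*}
By base change, $\cH^1(\Phi(M))\neq0$. Since $r(\Phi(M))>0$, also $\cH^0(\Phi(M))\neq0$.

Suppose $1-n<\nu_0\leq0$. Let $\cN$ be the cokernel of left multiplication $\cA_{-1}\boxtimes\cO_X(-1)\to\cA_0\boxtimes\cO_X$. It is a vector bundle on $\pP^1\times X$ with a right $\cA_0$-action, and
\begin{align*}
\cK_M=\cH om_{\cA_0\boxtimes\cO_X}(\cN,M\boxtimes\cO_X).
\end{align*}
The bundle $\cN_x$ is the kernel of left multiplication $\cA_1\to\cA_2$ by a vector representing $x$. The anti-involution of the Clifford algebra identifies it with $(\cK_{\cA_1})_x$. Hence $\nu(\cN_x)=1-n$ by \eqref{fibre}.

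For $k\gg0$, the module $N^{(k)}=R^n\pr_{\pP^1*}(\cN\otimes\omega_X(-k))$ is torsion free, and the other direct images vanish. By asymptotic Riemann--Roch,
\begin{align*}
m(N^{(k)})=\frac{4k^n}{n!}m(\cN_x)+O(k^{n-1}),\qquad \chi(N^{(k)})=\frac{4k^n}{n!}\chi(\cN_x)+O(k^{n-1}).
\end{align*}
So we can fix $k$ with $\nu(N^{(k)})<\nu_0$. Apply Lemma \ref{cover} to the last Harder--Narasimhan quotient of $N^{(k)}$. We get a semistable $M$ with $\nu(M)=\nu_0$ and $\Hom_{\cA_0}(N^{(k)},M)\neq0$. By relative duality, this group is $H^0(\cK_M\otimes\cO_X(k))$. Thus the torsion free sheaf $\cH^0(\Phi(M))$ is nonzero. Since $r(\Phi(M))\leq0$, also $\cH^1(\Phi(M))\neq0$.
\end{proof}

\section{Moduli spaces of minimal instantons on $V_4$}

In this section $X=V_4$. Recall that $\mathrm{Pic}(X)=\Z h$, so $c$ takes integer values, and the Hilbert polynomial determines the Chern character. The ideal sheaf $\mathcal{I}_l$ of a line lies in $\cB_X$. By Lemmas \ref{shape} and \ref{num}, it equals $\Phi(L)[1]$ for a line bundle $L$ with $\nu(L)=-1$. We twist $W$ so that $\deg L=0$, as in \cite{Ku2,Q}. A bundle of rank $r$ and degree $d$ on $C$ then has $m=8r$ and $\nu=2d/r-1$.

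We say that $E$ has \emph{type $r$} if it is a semistable sheaf of rank $r$ with $c_1=0$, $c_2=r$ and $c_3=0$. Then $\ch(E)=r\,\ch(\mathcal{I}_l)$, so $p(E)=(0,-1/4)$ and $\chi(E)=\chi(E(-1))=0$.

By \eqref{rot}, we have functorial isomorphisms
\begin{align*}
R\Hom(\cO_X(-1),\Phi(M))=R\Gamma(M_{-1})=R\Hom_{\cA_0}(\cA_1,M).
\end{align*}
So $\cR=\Phi^*(\cO_X(-1))$ is the module $\cA_1$. By Lemma \ref{van}, it is a semistable bundle of rank $4$ and degree $0$ on $C$. Taking $M=\cA_1$ shows that
\begin{equation}\label{ray}
\cH^0(\Phi(\cR))\neq0 .
\end{equation}

Let $Q$ be the kernel of the evaluation map $\cO_X^{\oplus6}\to\cO_X(1)$. It is a shifted mutation of $\cO_X(1)$, hence exceptional, and $\cD^b(X)=\langle\cB_X,Q,\cO_X\rangle$. We have
\begin{align*}
\mu(Q)=-\tfrac15,\qquad H^*(Q)=0,\qquad h^0(Q(1))=17,\qquad H^1(Q(1))=0.
\end{align*}
A saturated subsheaf of $Q$ with $c\geq0$ would be trivial, which is impossible. So $Q$ is $\mu$-stable. If $H^*(G)=0$, the definition of $Q$ gives
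\begin{equation}\label{QG}
\Ext^i(Q,G)=H^{i+1}(G(-1)).
\end{equation}

\begin{prop}\label{class}
Let $E$ have type $r\leq4$. Then $H^*(E)=0$. Moreover, either $E\in\cB_X$, or $r=4$ and there is an exact sequence
\begin{equation}\label{null}
0\to\cO_X(-1)\to Q\to E\to0 .
\end{equation}
\end{prop}

\begin{proof}
By semistability, subsheaves of $E$ of slope $0$ have $y\leq-1/4$. In particular, Lemma \ref{split} applies and $H^0(E)=0$. Clearly $H^0(E(-1))=H^3(E)=H^3(E(-1))=0$.

The segments joining $p(\cO_X(-1))$ and $p(\cO_X(-2))$ to $p(E)$ are the graphs of $\Lambda_1(t)=-\frac14-\frac34t$ and $\Lambda_2(t)=-\frac14-\frac98t$. We have
\begin{align*}
f_3(-\tfrac15)=-\tfrac1{10}=\Lambda_1(-\tfrac15)<\Lambda_2(-\tfrac15),\qquad f_3(-1)<\Lambda_2(-1).
\end{align*}
By convexity, $f_3<\Lambda_1$ on $(-1,-\frac15)$ and $f_3<\Lambda_2$ on $(-2,-\frac15]$.

Let $G$ be a non-split extension of $E$ by $\cO_X(-k)$; it has rank at most $5$. We apply Lemma \ref{split} and Theorem \ref{BG}. If $k=2$, then $G$ has an HN factor with slope in $(-\frac15,0)$, whose rank is at least $6$. This is impossible. Hence $H^2(E)=0$, and so $H^*(E)=0$.

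If $k=1$, then $G$ has an HN factor with slope in $[-\frac15,0)$, whose rank is at least $5$. So $r=4$ and $G$ is $\mu$-stable of slope $-\frac15$.

If $H^2(E(-1))=0$, then $E\in\cB_X$. Otherwise such a $G$ exists for $k=1$, and $H^1(E(-1))\neq0$. As $H^*(G)=0$, formula \eqref{QG} gives $\Hom(Q,G)=H^1(G(-1))=H^1(E(-1))\neq0$. The sheaves $Q$ and $G$ are $\mu$-stable with the same Chern character, so $G\simeq Q$.
\end{proof}

\begin{prop}\label{corr}
Let $r\leq4$.
\begin{enumerate}
\item If $E$ has type $r$, then $\Phi^*(E)[-1]$ is a semistable bundle of rank $r$ and degree $0$. If $E\notin\cB_X$, this bundle is $\cR$. The induced morphism $\psi_r\colon\bM_r\to\bM_C(r,0)$ is surjective.
\item If $F\not\simeq\cR$ is a semistable bundle of rank $r$ and degree $0$, then $\Phi(F)[1]$ has type $r$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $r$. If $E\notin\cB_X$, apply $\Phi^*$ to \eqref{null}. Since $\Phi^*(Q)=0$, we get $\Phi^*(E)[-1]=\cR$.

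If $E\in\cB_X$, then $E=\Phi(F)[1]$ for a bundle $F$ of rank $r$ and degree $0$, by Lemmas \ref{shape} and \ref{num}. Suppose $F$ has a semistable quotient $F'$ of negative degree. If its slope is at most $-1/2$, then $\Phi(F')[1]$ is semistable of negative slope by Theorem \ref{rel}. It receives a nonzero map from $E$, which is impossible.

The only other possibility is that $r=4$ and $F'$ has rank $3$ and degree $-1$. Then $F$ contains a line bundle $L$ of degree $1$, and
\begin{align*}
0\neq\Hom(\Phi(L)[1],E)=\Hom(\cH^1(\Phi(L)),E).
\end{align*}
So $\cH^1(\Phi(L))$ is not torsion. For each $z\in C$ it is a quotient of $\Phi(L(-z))[1]$, which is torsion free of rank one by the case $r=1$. Hence it is isomorphic to all these sheaves. This contradicts the full faithfulness of $\Phi$. So $F$ is semistable.

As in Section 5, $\Phi^*[-1]$ now defines a morphism of moduli stacks, and hence the morphism $\psi_r$. It identifies the open substack of sheaves in $\cB_X$ with the open substack of bundles $F$ for which $\Phi(F)[1]$ has type $r$. The former contains $\mathcal{I}_l^{\oplus r}$, and the stack of semistable bundles on $C$ is irreducible. Thus $\psi_r$ is dominant. Being proper, it is surjective. This proves (1).

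If $F\not\simeq\cR$ is stable, then by (1) it equals $\Phi^*(E)[-1]$ for some $E\in\cB_X$ of type $r$. So $\Phi(F)[1]=E$. If $F$ is strictly semistable, apply the induction hypothesis to its Jordan--H\"older factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inst}]
For $r\leq3$, Propositions \ref{class} and \ref{corr} show that $\Phi[1]$ and $\Phi^*[-1]$ are mutually inverse on the moduli stacks. So $\bM_C(r,0)\simeq\bM_r$. For $r\geq4$, the bundle $\cR\oplus\cO_C^{\oplus(r-4)}$ is semistable, and by \eqref{ray} its image under $\Phi[1]$ is not a sheaf.

Now let $r=4$. The bundle $\cR$ is stable. Otherwise it would be an extension of degree $0$ stable bundles of rank at most $3$, and $\Phi(\cR)[1]$ would be a sheaf. So $[\cR]$ is a smooth point of the $17$-dimensional variety $\bM_C(4,0)$. Let $D$ be the scheme-theoretic fibre of $\psi_4$ over $[\cR]$. By Proposition \ref{corr} and \eqref{ray}, $D$ is nonempty and consists exactly of the sheaves outside $\cB_X$. Over the complement of $[\cR]$ the two moduli stacks are isomorphic, so $\psi_4$ is an isomorphism there.

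Let $[E]\in D$. Then $E$ is stable, since otherwise its Jordan--H\"older factors would lie in $\cB_X$ by Proposition \ref{class}. By \eqref{null} and \eqref{QG},
\begin{align*}
R\Hom(Q,E)=\C\oplus\C[-1].
\end{align*}
In particular, $E$ determines the map $\cO_X(-1)\to Q$ up to a scalar. So $D$ is the bijective image of the open subset of $\pP(H^0(Q(1)))=\pP^{16}$ where the cokernel is semistable. Hence $D$ is irreducible of dimension $16$.

From \eqref{null} we get $R\Hom(\cO_X(-1),E)=\C^{16}$, in degree $0$. Applying $\Hom(-,E)$ to \eqref{null} then gives $\Ext^2(E,E)=0$ and $\dim\Ext^1(E,E)=17$. So $\bM_4$ is smooth of dimension $17$ along $D$, and in particular it is an integral scheme.

Since $H^*(E)=0$, the adjunction morphism fits into a triangle
\begin{align*}
Q\oplus Q[-1]\to E\to\Phi\Phi^*(E).
\end{align*}
The differential of $\psi_4$ at $[E]$ is the induced map $\Ext^1(E,E)\to\Ext^1(E,\Phi\Phi^*(E))$. Its kernel is therefore a quotient of $\Ext^1(E,Q)\oplus\Hom(E,Q)$. As $Q$ is exceptional, \eqref{null} gives $\Hom(E,Q)=0$ and $\dim\Ext^1(E,Q)=16$. So the tangent spaces of $D$ have dimension at most $16$, and $D$ is a smooth Cartier divisor.

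By the universal property, $\psi_4$ lifts to a proper birational morphism $\beta$ from $\bM_4$ to the blow-up of $\bM_C(4,0)$ at $[\cR]$. It is an isomorphism off $D$, and it maps $D$ onto the exceptional divisor $\pP^{16}$. So it contracts no divisor. The target is smooth along $\pP^{16}$, and the exceptional locus of a birational morphism to a smooth variety is a union of contracted divisors \cite[1.40]{De}. Hence $\beta$ is an isomorphism.
\end{proof}

\end{document}
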